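\documentclass{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}

\begin{document}

\title{Missing simplices and congruence classes in $\F_q^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of a theorem of Bennett, Hart, Iosevich, Pakianathan and Rudnev (\cite{BHIPR17}): if $1\le k\le d$ and $E\subset\F_q^d$ has at least $Cq^{d-\frac{d-1}{k+1}}$ points, then $E$ determines at least $cq^{\binom{k+1}{2}}$ congruence classes of $k$-simplices. Earlier proofs count pairs of congruent simplices in $E$ by means of a high moment over the group of rigid motions. We instead take the Fourier transform of the set of simplices that $E$ misses, and one application of Cauchy--Schwarz shows that this set is small. The proof needs no moment estimates, stabilizers, orders of orthogonal groups or formulas for the sizes of spheres, and it does not use Witt's theorem. It covers every odd $q$ and every non-degenerate quadratic form, with $C=9$ and $c=\frac23\,6^{-k}$.
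\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Erd\H os--Falconer problem for simplices over finite fields. In problems of this kind one looks for a condition on the size of $E\subset\F_q^d$ that forces a positive proportion of all configurations of a given type to occur in $E$.

The first example is the distance problem, posed in this setting by Bourgain, Katz and Tao (\cite{BKT04}). Iosevich and Rudnev (\cite{IR07}) showed that $Cq^{\frac{d+1}{2}}$ points determine every distance. Simplices were taken up by Hart and Iosevich (\cite{HI08}). Chapman, Erdo\u gan, Hart, Iosevich and Koh (\cite{CEHIK12}) obtained the exponent $\frac{d+k}{2}$ for $k$-simplices, and Bennett, Iosevich and Pakianathan (\cite{BIP14}) treated triangles in the plane. The first exponent below $d$ for all $k\le d$ is due to Bennett, Hart, Iosevich, Pakianathan and Rudnev (\cite{BHIPR17}). Our purpose is to give a simpler proof of their theorem.

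Throughout, $q$ is odd, $d\ge2$, and $Q$ is a non-degenerate quadratic form on $V=\F_q^d$. We write $\langle\cdot,\cdot\rangle$ for the symmetric bilinear form with $\langle x,x\rangle=Q(x)$, and $O(Q)$ for the group of linear maps preserving it. The \emph{density} of a set $A\subset V^n$ is $|A|q^{-dn}$. The three standard facts about quadratic forms that we use are recalled in the appendix.

\begin{definition}
A \emph{$k$-simplex} is a tuple $(x_0,\dots,x_k)\in V^{k+1}$. Its \emph{congruence class} consists of the tuples $(\theta x_0+z,\dots,\theta x_k+z)$ with $\theta\in O(Q)$ and $z\in V$. Given $E\subset V$, let $T^d_{k,Q}(E)$ be the set of congruence classes that meet $E^{k+1}$. A $k$-simplex is \emph{missing from $E$} if its class does not meet $E^{k+1}$.
\end{definition}

The proof in \cite{BHIPR17} first passes, by Cauchy--Schwarz, to the number of pairs of congruent simplices in $E$. A lower bound for the stabilizer of a simplex, degenerate or not, controls this number by the $(k+1)$-st moment of $|E\cap(\theta E+z)|$. Taylor's formula reduces the moment to a variance, which is estimated by Fourier analysis and an upper bound for the stabilizer of a vector. The group orders that appear are then computed from Witt's theorem and the sizes of spheres.

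Later treatments keep this outline. McDonald (\cite{McD20}) extended it to $k>d$, and Pham, Pham and Vinh (\cite{PPV16}) gave a graph-theoretic variant for product sets. Pham (\cite[Section 5]{Pham23}) reproved the theorem by deriving the moment bound from an incidence theorem for rigid motions (\cite{PY23}). A compact derivation of the moment bound is given by Pham, Shen and Xue (\cite[Section 2.3]{PSX26}).

Our starting point is that the set $M$ of missing simplices is invariant under rigid motions, whatever $E$ may be. Invariance under translations confines $\widehat M$ to the subspace $\xi_0+\dots+\xi_k=0$. Invariance under reflections prevents $\widehat M$ from concentrating on any one nonzero value of $\xi_j$. A large set with these two properties cannot avoid a large product set, and $M$ avoids $E^{k+1}$. So $M$ is small, and it remains to divide by the size of a typical congruence class. This last step takes place in the whole space rather than in $E$, so degenerate simplices can simply be discarded.

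\subsection{Statement of main results}

The first statement is the main theorem of \cite{BHIPR17}, with explicit constants that do not depend on $d$ or $Q$.

\begin{theorem}\label{main}
Let $q$ be odd, $d\ge2$ and $1\le k\le d$, and let $Q$ be a non-degenerate quadratic form on $\F_q^d$. If $E\subset\F_q^d$ and $|E|\ge 9q^{d-\frac{d-1}{k+1}}$, then
$$|T^d_{k,Q}(E)|\ge \tfrac23\,6^{-k}q^{\binom{k+1}{2}}.$$
\end{theorem}

We deduce it from the following bound, in which $k$ may exceed $d$.

\begin{theorem}\label{missing}
Let $k\ge1$ and let $E\subset V$ be nonempty. The set of $k$-simplices missing from $E$ has density at most
$$\frac{3k^2q^{dk+1}}{|E|^{k+1}}.$$
\end{theorem}

The same proofs allow the vertices to come from different sets.

\begin{corollary}\label{cor}
Let $k\ge1$ and $m=\min(k,d)$. If $E_0,\dots,E_k\subset V$ satisfy $|E_0|\cdots|E_k|\ge9^{k+1}q^{dk+1}$, then $E_0\times\dots\times E_k$ meets at least $\frac23\,6^{-m}q^{\binom{m+1}{2}+d(k-m)}$ congruence classes.
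\end{corollary}

For equal sets and $k>d$, this recovers the theorem of McDonald (\cite{McD20}).

\begin{remark}
Several ideas used below come from earlier work. The saving of $q^{d-1}$ has the same origin as in \cite{BHIPR17}, namely the size of the orbit of a nonzero frequency. Bounding one term of a sum of squares by showing that symmetry repeats it many times is the multiplicity argument of Sarnak and Xue (\cite{SX91}) and Gowers (\cite{Gow08}); see Gill (\cite{Gil13}) for group actions. For $k=1$, testing $E\times E$ against a single sphere on the Fourier side is the method of \cite{IR07}. The Gram--Schmidt count in Lemma \ref{classes} is standard; compare \cite[Section 3.1]{PSX26}.

The argument closest to ours in spirit is that of Pham (\cite[Section 4]{Pham23}). He fixes a face, shows that a positive proportion of the possible last vertices occur, and divides by the size of an intersection of spheres. This yields a result with a prescribed face under a product condition like that of Corollary \ref{cor}. It also requires a count of the copies of the face, and hence sets of size at least $Cq^{\frac{d-1}{2}+k-1}$, which rules out $k=d\ge4$.
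\end{remark}

\subsection{Sharpness of results}

What is new here is the proof, not the exponent. For $k=1$ and odd $d$, the exponent in Theorem \ref{main} cannot be lowered in general (\cite{HIKR11}). For $2\le k\le d-1$ it has been lowered by Pham, Shen and Xue (\cite{PSX26}), by a longer argument which, for even $d-k$, takes the case $k=d$ of Theorem \ref{main} as an input. For $k=d$ the exponent equals $d-1+\frac2{d+1}$, while examples in \cite{BHIPR17} show that $d-1+\frac1d$ is necessary. The better exponents $\frac43$ and $\frac85$ for the plane form a separate theorem of \cite{BHIPR17}, which we do not reprove.

\section{Proof of the main result}

We begin with two counting lemmas, neither of which involves $E$.

\begin{lemma}\label{orbit}
If $\eta\in V$ is nonzero, then $|\{\theta\eta:\theta\in O(Q)\}|\ge q^{d-1}/3$.
\end{lemma}

\begin{proof}
Choose linear coordinates in which $v_d=\langle v,\eta\rangle$. As $Q$ is a nonzero homogeneous polynomial, $Q(v_1,\dots,v_{d-1},1)$ is a nonzero polynomial. By (A1), at least $(1-2/q)q^{d-1}\ge q^{d-1}/3$ vectors $v$ satisfy $\langle v,\eta\rangle=1$ and $Q(v)\ne0$. The reflection (A2) in such a vector sends $\eta$ to $\eta-2v/Q(v)$. No two of these $v$ are proportional, so the images are distinct.
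\end{proof}

Given a simplex $(x_0,\dots,x_k)$, put $a_j=x_j-x_0$ and $G_j=(\langle a_r,a_s\rangle)_{1\le r,s\le j}$. Congruent simplices have the same matrices $G_j$. Call the simplex \emph{generic} if $G_1,\dots,G_k$ are all invertible.

\begin{lemma}\label{classes}
Let $1\le k\le d$. The generic $k$-simplices have density at least $3^{-k}$, and the congruence class of each of them has density at most $2^kq^{-\binom{k+1}{2}}$.
\end{lemma}

\begin{proof}
For a uniformly random simplex, $a_1,\dots,a_k$ are independent and uniform in $V$. Condition on $a_1,\dots,a_{j-1}$, assume that $G_{j-1}$ is invertible, and let $W$ be their span (for $j=1$, take $W=\{0\}$ and $\det G_0=1$). By (A3), $a_j=u+v$ with $u\in W$ and $v\in W^\perp$ independent and uniform, and $Q$ does not vanish identically on $W^\perp$. By (A1), $Q(v)$ takes any given value with probability at most $2/q$.

Since $\det G_j=Q(v)\det G_{j-1}$, the matrix $G_j$ is invertible with probability at least $1-2/q\ge1/3$. Moreover, $G_j$ determines $u$, through the products $\langle u,a_i\rangle=\langle a_j,a_i\rangle$ for $i<j$, and hence determines $Q(v)=Q(a_j)-Q(u)$. So $G_j$ equals any given matrix with probability at most $q^{-(j-1)}\cdot2/q=2q^{-j}$. Multiplying over $j=1,\dots,k$ gives both claims.
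\end{proof}

We identify sets with their indicator functions. Fix a nontrivial additive character $\chi$ of $\F_q$, and for $f:V^n\to\mathbb C$ and $\xi\in V^n$ set
$$\widehat f(\xi)=q^{-dn}\sum_{x\in V^n}f(x)\,\chi\Big(-\sum_i\langle x_i,\xi_i\rangle\Big).$$
Since the form is non-degenerate, Parseval's identity holds:
$$q^{-dn}\sum_x f(x)\overline{g(x)}=\sum_\xi\widehat f(\xi)\overline{\widehat g(\xi)}.$$
In particular, the density of a set $A$ is equal both to $\widehat A(0)$ and to $\sum_\xi|\widehat A(\xi)|^2$.

\subsection{Proof of Theorem \ref{missing}}

Let $M\subset V^{k+1}$ be the set of missing simplices. Let $\beta$ be the density of $M$ and $\delta$ that of $E$.

Translating all vertices by $z$ preserves $M$, so $\widehat M(\xi)=\chi(-\langle z,\xi_0+\dots+\xi_k\rangle)\widehat M(\xi)$ for every $z\in V$. Hence $\widehat M$ is supported on
$$Z=\{\xi\in V^{k+1}:\xi_0+\dots+\xi_k=0\}.$$
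Applying $\theta\in O(Q)$ to all vertices also preserves $M$, so $\widehat M(\theta\xi_0,\dots,\theta\xi_k)=\widehat M(\xi)$. For each $j$, the function
$$w_j(\eta)=\sum_{\xi:\ \xi_j=\eta}|\widehat M(\xi)|^2\qquad(\eta\in V)$$
is therefore constant on the orbits of $O(Q)$. Its values are nonnegative and sum to $\beta$, so Lemma \ref{orbit} gives
\begin{equation}\label{spread}
w_j(\eta)\le3\beta q^{1-d}\qquad\text{for all }\eta\ne0.
\end{equation}

Since $M$ is disjoint from $E^{k+1}$, Parseval's identity reads
$$0=\sum_{\xi\in Z}\widehat M(\xi)\prod_{i=0}^k\overline{\widehat E(\xi_i)}.$$
The term $\xi=0$ equals $\beta\delta^{k+1}$, and every other $\xi\in Z$ has $\xi_j\neq0$ for some $j\ge1$. Thus
\begin{equation}\label{split}
\beta\delta^{k+1}\le\sum_{j=1}^kS_j,\qquad\text{where}\quad S_j=\sum_{\xi\in Z,\ \xi_j\ne0}|\widehat M(\xi)\widehat E(\xi_j)|\cdot\prod_{i\ne j}|\widehat E(\xi_i)|.
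\end{equation}
By Cauchy--Schwarz,
\begin{equation}\label{CS}
S_j^2\le\Big(\sum_{\eta\ne0}w_j(\eta)|\widehat E(\eta)|^2\Big)\Big(\sum_{\xi\in Z}\prod_{i\ne j}|\widehat E(\xi_i)|^2\Big).
\end{equation}
The first factor is at most $3\beta q^{1-d}\delta$, by \eqref{spread}. The second equals $\delta^k$, because $(\xi_i)_{i\ne j}$ runs exactly once through $V^k$ as $\xi$ runs through $Z$. Now \eqref{split} yields
$$\beta\delta^{k+1}\le k\big(3q^{1-d}\beta\delta^{k+1}\big)^{1/2},$$
that is, $\beta\delta^{k+1}\le3k^2q^{1-d}$. Substituting $\delta=|E|q^{-d}$ finishes the proof. \qed

\subsection{Proof of Theorem \ref{main}}

The hypothesis says that $|E|^{k+1}\ge9^{k+1}q^{dk+1}$. By Theorem \ref{missing} and the inequality $k^2\le3^k$, the missing simplices have density at most $3k^29^{-k-1}\le3^{-k-1}$. By Lemma \ref{classes}, the generic simplices that are not missing then have density at least
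$$3^{-k}-3^{-k-1}=\tfrac23\,3^{-k}.$$
Their classes belong to $T^d_{k,Q}(E)$, and each has density at most $2^kq^{-\binom{k+1}{2}}$. So there are at least $\frac23\,6^{-k}q^{\binom{k+1}{2}}$ of these classes. \qed

\section{Proof of Corollary \ref{cor}}

Let $M$ be the union of the classes that do not meet $E_0\times\dots\times E_k$, and let $\delta_i$ be the density of $E_i$. Repeat the proof of Theorem \ref{missing} with $\widehat{E_i}(\xi_i)$ in place of $\widehat E(\xi_i)$. The term $\xi=0$ becomes $\beta\delta_0\cdots\delta_k$, and the two factors in \eqref{CS} are at most $3\beta q^{1-d}\delta_j$ and $\prod_{i\ne j}\delta_i$. Hence $\beta\delta_0\cdots\delta_k\le3k^2q^{1-d}$, and so $\beta\le3^{-k-1}\le3^{-m-1}$.

Consider the $k$-simplices for which $(x_0,\dots,x_m)$ is generic. They have density at least $3^{-m}$. The class of such a simplex has as many elements as the class of $(x_0,\dots,x_m)$. Indeed, if $k>m$ then $m=d$, and a rigid motion is determined by its values at $d+1$ affinely independent points. By Lemma \ref{classes}, each of these classes has density at most $2^mq^{-\binom{m+1}{2}-d(k-m)}$ in $V^{k+1}$. Those outside $M$ have total density at least $\frac23\,3^{-m}$, and the claim follows on dividing. \qed

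\section{Appendix}

\subsection{Quadratic polynomials, reflections and orthogonal complements}

The following facts were used in Lemmas \ref{orbit} and \ref{classes}.

\medskip\noindent
(A1) A nonzero polynomial of degree at most $2$ in $n$ variables over $\F_q$ has at most $2q^{n-1}$ zeros in $\F_q^n$. This is the quadratic case of the Schwartz--Zippel lemma (\cite{Sch80}).

\medskip\noindent
(A2) If $Q(v)\ne0$, the reflection $x\mapsto x-2\langle x,v\rangle v/Q(v)$ lies in $O(Q)$. To see this, put $t=2\langle x,v\rangle/Q(v)$ in the identity $Q(x-tv)=Q(x)-2t\langle x,v\rangle+t^2Q(v)$.

\medskip\noindent
(A3) Let $j\le d$, and let $a_1,\dots,a_{j-1}$ have invertible Gram matrix $G_{j-1}$ and span $W$. Then $u\mapsto(\langle u,a_i\rangle)_{i<j}$ is a bijection from $W$ to $\F_q^{j-1}$, so $V=W\oplus W^\perp$ and $W^\perp\neq\{0\}$. The form $Q$ does not vanish identically on $W^\perp$, since otherwise, by polarization, $W^\perp$ would be orthogonal to all of $V$. If $a_j=u+v$ with $u\in W$ and $v\in W^\perp$, then replacing $a_j$ by $v$ preserves $\det G_j$ and makes $G_j$ block diagonal. Hence $\det G_j=Q(v)\det G_{j-1}$.

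\end{document}
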